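\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Tautological rings of definite 4-manifolds]{Dirac operators and the
tautological ring of positive definite 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parindent}{0em}
\setlength{\parskip}{1.5ex}

\begin{abstract}
We determine the tautological ring of the connected sum of $n$ copies of
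$\CP^2$, for every $n$, by means of the index bundles of fibrewise Dirac
operators and restriction to torus actions. As an application we show that,
as $n\to\infty$, all relations among the Miller--Morita--Mumford classes
follow from linear ones, and that these are indexed by modular forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed, smooth, simply connected four-manifold whose intersection
form is positive definite of rank $n\geq1$, and let $X_n$ be the connected sum
of $n$ copies of $\CP^2$. Cohomology has rational coefficients unless others
are shown. Given a smooth bundle $\pi:E\to B$ with fibre $X$ and vertical
tangent bundle $T_\pi$, each polynomial $f(e,p_1)$ in the Euler and Pontryagin
classes of $T_\pi$ defines a generalized Miller--Morita--Mumford class
$\kappa_f=\pi_!f\in H^*(B)$. The tautological ring $R^*(X)$ is the subring of
$H^*(B\Diff(X))$ generated by these classes. It is the four-dimensional
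counterpart of the tautological ring of the moduli space of curves, and the
problem is to find its relations.

In \cite{RW18} it was shown that $R^*(X)$ is finitely generated, and torus
actions were used to bound tautological rings from below (see also
\cite{GGRW17}). In \cite{Bar23} Baraglia used Seiberg--Witten theory in
families to prove that $R^*(X_1)$ and $R^*(X_2)$ are polynomial rings on two
generators, and he found linear relations which hold for all $n$. For $n\geq3$
the ring was left undetermined. To our knowledge it has not been computed
since, even modulo nilpotents. In this paper we find all the relations, for
every $n$.

The answer involves the Farey tessellation. Let $T$ be the 2-torus and write
$H^2(BT;\Z)=\Lambda=\Z a\oplus\Z b$. The vertices of the tessellation are the
primitive vectors of $\Lambda$ up to sign. Its triangles are the triples
$\{\alpha,\beta,\alpha-\beta\}$ with $\alpha,\beta$ a basis, and its dual graph
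is a trivalent tree. A \emph{polygon} is a union of triangles forming a finite
subtree. We write a side of a polygon as $(\alpha,\beta)$, choosing the signs so
that the adjacent triangle of the polygon has third vertex $\alpha-\beta$. Let
$\F_n$ be the finite set of polygons with $n$ triangles which have $(a,b)$ as a
side. Each $\tau\in\F_n$ determines an action of $T$ on $X_n$, whose
tautological classes are
\begin{equation}\label{eq-loc}
\kappa_f(\tau)=\sum_{\text{sides }(\alpha,\beta)\text{ of }\tau}
\frac{f(\alpha\beta,\alpha^2+\beta^2)}{\alpha\beta}\ \in\ \Q[a,b].
\end{equation}
The main theorem says that these actions detect the whole ring.

\begin{theorem}\label{t1}
A polynomial in the classes $\kappa_f$ is zero in $R^*(X_n)$ if and only if it
vanishes under the substitution \eqref{eq-loc} for every $\tau\in\F_n$. Thus
$R^*(X_n)$ is the subring of $\prod_{\tau\in\F_n}\Q[a,b]$ generated by the
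vectors $(\kappa_f(\tau))_\tau$. Every relation in $R^*(X_n)$ also holds in
$R^*(X)$, for every $X$ as above of rank $n$.
\end{theorem}

From it we will deduce

\begin{theorem}\label{t2}
The ring $R^*(X_n)$ is reduced, and every irreducible component of its spectrum
has dimension two. The components correspond bijectively to the triangulations
of a regular $(n+2)$-gon by diagonals, up to rotations and reflections.
\end{theorem}

For $n=1,\ldots,7$ there are $1,1,1,3,4,12,27$ components. The ring simplifies
when $n\to\infty$. Let $Q_d\subset\Q[e,p_1]$ be the space of forms of degree
$d$, so that $\kappa_f$ has degree $4d-4$ for $f\in Q_d$. Let $P_d\subset Q_d$
consist of the forms which are even in $e$ and whose class $\kappa_f$ vanishes
for the linear action of $T$ on $\CP^2$. The linear relations of \cite{Bar23}
are $\kappa_f=0$ for $f\in P_d$. In the limit there are no others:

\begin{theorem}\label{t3}
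The map $f\mapsto\kappa_f$ induces a surjection
\[
\Sym\Bigl(\,\bigoplus_{d\geq2}Q_d/P_d\Bigr)\longrightarrow R^*(X_n),
\]
which is an isomorphism in any given range of degrees once $n$ is large enough.
The dimension of $P_d$ is that of the space of modular forms of weight $2d$ for
$SL_2(\Z)$.
\end{theorem}

These results rest on the computation of a larger ring. Let $\M_n$ be the
classifying space for bundles with fibre $X_n$ equipped with an orthonormal
basis of $H^2$ of the fibres, a section, and a splitting of $T_\pi$ along the
section into two complex lines. In section 2 we define classes $a$, $b$, $s_i$,
$v_{ij}$ in $H^2(\M_n)$, for $1\leq i,j\leq n$ and $i\neq j$.

\begin{theorem}\label{t4}
The subring of $H^*(\M_n)$ generated by these classes is the quotient $A_n$ of
the polynomial ring $\Q[a,b,s_i,v_{ij}]$ by the following relations, in which
$i,j,k$ are distinct:
\begin{align}
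&v_{ij}v_{ji}=0\tag{R1}\\
&v_{ik}v_{jk}=v_{ij}v_{jk}+v_{ji}v_{ik}\tag{R2}\\
&\textstyle\sum_{k\neq i,j}v_{ki}v_{kj}
=ab+v_{ij}(v_{ij}-s_i)+v_{ji}(v_{ji}-s_j)\tag{R3}\\
&\textstyle s_i^2=(a+b)^2+\sum_{k\neq i}v_{ki}(v_{ki}-2s_k)\tag{R4}
\end{align}
It is a free $\Q[a,b]$-module, and the degrees of a basis are counted by
\[
(1+t)^n\prod_{j=1}^{n-1}(1+nt+jt^2),\qquad\deg t=2.
\]
\end{theorem}

The plan of the proof is taken from Santos \cite{San03}, who computed the
cohomology ring of the rank stable moduli space of charge two instantons on
$X_n$. He used index bundles of Dirac operators with Chern classes
$(\pm1,\ldots,\pm1)$, and he showed that the cohomology injects into that of
finitely many orbits of sums of line bundles. We replace the gauge group by the
diffeomorphism group, and sums of line bundles by connected sums of linear
actions. The vanishing theorem which makes his index an honest bundle is
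replaced by a theorem of Baraglia. The way we extract relations from that
theorem follows \cite{Bar23}. The new point is that (R1)--(R4) are a complete
set of relations.

In section 2 we prove that (R1)--(R4) hold. In section 3 we construct
$2^n(2n)!/(n+1)!$ homomorphisms $A_n\to\Q[a,b]$ from torus actions. In section 4
we show that the same number of elements generates $A_n$ over $\Q[a,b]$, and we
obtain theorem \ref{t4}. Section 5 contains the proofs of theorems \ref{t1},
\ref{t2} and \ref{t3}, except for the dimension of $P_d$, which is computed in
the appendix.

\section{Marked bundles and the index bundle}

By \cite{Don83}, the lattice $H^2(X;\Z)$ has an orthonormal basis. It has only
finitely many.

\begin{definition}
A marking of a bundle $\pi:E\to B$ with fibre $X$ consists of an orthonormal
basis of the local system $H^2(X;\Z)$, a section $\sigma$, and an oriented
splitting of $\sigma^*T_\pi$ into two complex line bundles. The first Chern
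classes of these line bundles are denoted by $a$ and $b$.
\end{definition}

For any bundle, let $\hat B\to B$ be the space of markings of the individual
fibres. The pull-back of $E$ to $\hat B$ is marked, and for the universal bundle
with fibre $X_n$ we have $\hat B=\M_n$.

\begin{proposition}\label{p-inj}
The map $H^*(B)\to H^*(\hat B)$ is injective.
\end{proposition}
\begin{proof}
The projection is a composite of three bundles whose fibres are a finite set,
$X$ and $SO(4)/T$. All three have nonzero Euler characteristic, so the transfer
applies.
\end{proof}

Fix a marked bundle and write $\la\eta\ra=\pi_!\eta$. The Serre spectral
sequence identifies $H^2(E,\sigma(B))$ with $H^0(B;H^2(X))$, with any
coefficients. Hence the chosen basis extends uniquely to classes
$\xi_1,\ldots,\xi_n\in H^2(E;\Z)$ with $\sigma^*\xi_i=0$, and by Wu's formula
\begin{equation}\label{eq-w2}
w_2(T_\pi)\equiv\xi_1+\cdots+\xi_n+a+b\pmod2 .
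\end{equation}
We define
\[
s_i=\la\xi_i^3\ra,\qquad v_{ij}=\la\xi_i\xi_j^2\ra\quad(i\neq j).
\]
This section is devoted to the proof of

\begin{theorem}\label{t-rel}
The relations {\rm(R1)--(R4)} hold in every marked bundle. For each $f$ there is
an element $K_f\in A_n$, independent of $X$ and of the bundle, whose image under
the resulting homomorphism $A_n\to H^*(B)$ is $\kappa_f$.
\end{theorem}

A rational class vanishes if its pull-backs to all closed oriented manifolds
vanish, so we may take $B$ to be such a manifold.

Let $\nu\in H^4(E)$ be dual to the section, so that
$\nu\eta=\nu\,\sigma^*\eta$, $\la\nu\ra=1$ and $\sigma^*\nu=ab$. Put
$\omega=\nu-ab$. Then
\begin{equation}\label{eq-omega}
\sigma^*\omega=0,\quad\la\omega\ra=1,\quad\omega\xi_i=-ab\,\xi_i,\quad
\omega^2=-ab\,\omega .
\end{equation}
By Leray--Hirsch, $1,\xi_1,\ldots,\xi_n,\omega$ is a basis of $H^*(E)$ over
$H^*(B)$. Since $\la\xi_i\xi_j\ra=\delta_{ij}$, every class of even degree
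expands as
\begin{equation}\label{eq-exp}
\eta=\sigma^*\eta+\sum_l\la\eta\xi_l\ra\xi_l+\la\eta\ra\omega .
\end{equation}
In particular, if $\sigma^*\eta=\sigma^*\eta'=0$, then
\begin{equation}\label{eq-pair}
\la\eta\eta'\ra=\sum_l\la\eta\xi_l\ra\la\eta'\xi_l\ra-ab\la\eta\ra\la\eta'\ra .
\end{equation}
The dual basis is $\omega+ab,\xi_1,\ldots,\xi_n,1$. The class of the diagonal in
$E\times_BE$ is the sum of the exterior products of dual basis elements, and it
restricts to the Euler class on the diagonal. Therefore
\begin{equation}\label{eq-e}
e=ab+2\omega+\sum_l\xi_l^2 .
\end{equation}

Now let $m_1,\ldots,m_n$ be odd integers and put $z=\sum m_i\xi_i$. By
\eqref{eq-w2}, $T_\pi$ has a $Spin^c$ structure with Chern class $z+a+b$. The
Dirac operators on the fibres have an index bundle $\Ind\in K(B)$ of virtual
rank $d=(\sum m_i^2-n)/8$. The index theorem for families \cite{AS71} gives
\[
\ch(\Ind)=\exp\bigl(\tfrac{a+b}2\bigr)\,(d+I_1+I_2+\cdots),
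\]
where
\[
48I_1=\la z^3\ra-\la p_1z\ra,\qquad
384I_2=\la z^4\ra-2\la p_1z^2\ra+K,
\]
and $K$ does not depend on $z$. Rationally, $\Ind$ behaves like a vector bundle
of rank $d$:

\begin{theorem}[Baraglia \cite{Bar21,Bar23}]\label{t-bar}
For a smooth bundle over a closed manifold, with simply connected positive
definite four-dimensional fibre and a $Spin^c$ structure on $T_\pi$, the
rational Chern classes $c_j(\Ind)$ vanish for $j>d$.
\end{theorem}

We recall the reason. Reverse the orientation of the fibres, so that $b^+=0$.
A finite dimensional approximation of the monopole map \cite{BF04} is an
$S^1$-equivariant fibrewise map $S^{V\oplus U}\to S^{V'\oplus U}$. Here $V$ and
$V'$ are complex bundles with $V'-V=\Ind$, and the map is an equivalence on the
fixed sets $S^U$. Comparing Thom classes shows that the equivariant Euler class
of $V$ divides that of $V'$ in $H^*(B)[x]$. The quotient is
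$\sum_jc_j(\Ind)x^{d-j}$, which must therefore be a polynomial in $x$.

We need only two consequences:
\begin{equation}\label{eq-van}
I_1=I_2=0\ \text{ if }d=0,\qquad\quad I_2=\tfrac12I_1^2\ \text{ if }d=1 .
\end{equation}

\begin{proof}[Proof of theorem \ref{t-rel}]
Throughout, $i,j,k$ are distinct. We proceed in four steps.
\begin{enumerate}
\item Let all $m_i=\pm1$, so that $d=0$. The square-free monomials in the $m_i$
are linearly independent functions of these signs. The coefficients of
$m_im_jm_k$ and of $m_i$ in the equation $I_1=0$ give
\[
\la\xi_i\xi_j\xi_k\ra=0,\qquad
\la p_1\xi_i\ra=s_i+3\sum_{j\neq i}v_{ij}.
\]
We also have $\la p_1\ra=3n$ and $\sigma^*p_1=a^2+b^2$. So \eqref{eq-exp} yields
\begin{gather}
\xi_i\xi_j=v_{ji}\xi_i+v_{ij}\xi_j,\qquad
\xi_i^2=s_i\xi_i+\sum_{k\neq i}v_{ki}\xi_k+\omega,\label{eq-table}\\
p_1=a^2+b^2+\sum_l(3\xi_l^2-2s_l\xi_l).\label{eq-p}
\end{gather}
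Substitute \eqref{eq-e} and \eqref{eq-p} into $f$, and reduce in some fixed
order by \eqref{eq-omega} and \eqref{eq-table}. The coefficient of $\omega$ is a
universal polynomial in $a,b,s_i,v_{ij}$ which equals $\kappa_f$. We let $K_f$
be its class in $A_n$.

\item Compute $\la\xi_i\xi_j\xi_k^2\ra$ by \eqref{eq-pair} in two ways. The
factorization $(\xi_i\xi_k)(\xi_j\xi_k)$ gives $v_{ik}v_{jk}$, and the
factorization $(\xi_i\xi_j)\,\xi_k^2$ gives $v_{ij}v_{jk}+v_{ji}v_{ik}$. This is
(R2). In the same way the two factorizations of $\xi_i^2\xi_j^2$ give
\[
v_{ij}^2+v_{ji}^2=s_iv_{ij}+s_jv_{ji}+\sum_{k\neq i,j}v_{ki}v_{kj}-ab,
\]
which is (R3). We also record
\[
\la\xi_i^3\xi_j\ra=s_iv_{ji}+v_{ij}v_{ji},\qquad
\la\xi_i^4\ra=s_i^2+\sum_{k\neq i}v_{ki}^2-ab .
\]

\item Still with all $m_i=\pm1$, the coefficient of $m_im_j$ in $384I_2$ is
\[
4\la\xi_i^3\xi_j+\xi_i\xi_j^3\ra+12\sum_{k\neq i,j}\la\xi_i\xi_j\xi_k^2\ra
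-4\la p_1\xi_i\xi_j\ra .
\]
By \eqref{eq-p} this equals
\[
-8\la\xi_i^3\xi_j+\xi_i\xi_j^3\ra+8(s_iv_{ji}+s_jv_{ij})=-16\,v_{ij}v_{ji}.
\]
Since $I_2=0$, we obtain (R1).

\item Let $m_i=\pm3$ and $m_k=\pm1$ for $k\neq i$, so that $d=1$. Step (1) gives
$48I_1=8m_is_i+24\sum_{k\neq i}m_kv_{ki}$. By \eqref{eq-van}, the average of
$384I_2$ over all $2^n$ choices of signs is
\[
48\Bigl(s_i^2+\sum_{k\neq i}v_{ki}^2\Bigr).
\]
We can also compute this average from the formula for $I_2$, subtracting the
corresponding average for $m_i=\pm1$, which is zero. The result is
\[
80\la\xi_i^4\ra+48\sum_{k\neq i}\la\xi_i^2\xi_k^2\ra-16\la p_1\xi_i^2\ra .
\]
By \eqref{eq-p} and step (2), this equals
\[
64s_i^2+32\sum_{k\neq i}(v_{ki}^2+s_kv_{ki})-16(a+b)^2 .
\]
Equating the two expressions gives (R4).\qedhere
\end{enumerate}
\end{proof}

\section{Torus actions}

Here we evaluate the generators of $A_n$ on the most symmetric bundles. The
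actions we use are classical (see \cite{OR70}, and \cite{HT04} for their role in
the study of finite group actions on $X_n$).

For a basis $\alpha,\beta$ of $\Lambda$, let $\PP(\alpha,\beta)$ be the
projective plane $\PP(\C\oplus\C_\alpha\oplus\C_\beta)$. It has three fixed
points $o_0,o_1,o_2$, with tangent weights
\[
(\alpha,\beta),\qquad(-\alpha,\beta-\alpha),\qquad(-\beta,\alpha-\beta).
\]
The equivariant Chern class $\xi$ of the tautological line bundle restricts at
these points to $0$, $\alpha$ and $\beta$. By localization \cite{AB84},
$\la\xi^2\ra=1$ and $\la\xi^3\ra=\alpha+\beta$.

Consider the infinite binary tree with root $(a,b)$ in which the node
$(\alpha,\beta)$ has left child $(\alpha,\beta-\alpha)$ and right child
$(\alpha-\beta,\beta)$. Identify the node $(\alpha,\beta)$ with the triangle
$\{\alpha,\beta,\alpha-\beta\}$. Then $\F_n$ becomes the family of sets of $n$
nodes which are closed under passing to the parent. Its cardinality is the
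Catalan number $(2n)!/(n!\,(n+1)!)$.

The tangent representation at the point $o_0$ of a left child is that at the
point $o_1$ of its parent, with the orientation reversed. The same holds for a
right child and $o_2$. So we can make the following definition.

\begin{definition}
For $\tau\in\F_n$, the $T$-manifold $X_\tau$ is the equivariant connected sum of
the planes $\PP(\alpha,\beta)$, $(\alpha,\beta)\in\tau$, in which each child is
attached to its parent at these points.
\end{definition}

This manifold is diffeomorphic to $X_n$. It has one fixed point for each side
$(\alpha,\beta)$ of $\tau$, with weights $\alpha$ and $\beta$. Localization shows
that the bundle $ET\times_TX_\tau\to BT$ has the tautological classes
\eqref{eq-loc}.

Number the nodes of $\tau$ as $(\alpha_i,\beta_i)$, $1\leq i\leq n$, and choose
signs $\epsilon_i=\pm1$. Collapsing the other summands gives equivariant maps
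$X_\tau\to\PP(\alpha_i,\beta_i)$ of degree one. Let $\xi_i$ be $\epsilon_i$ times
the pull-back of $\xi$. These classes, together with the point $o_0$ of the
root, mark the bundle. By theorem \ref{t-rel} we obtain a homomorphism of
$\Q[a,b]$-algebras $\rho:A_n\to\Q[a,b]$. The number of choices of $\tau$, of the
numbering and of the signs is
\[
N=2^n\frac{(2n)!}{(n+1)!}.
\]

\begin{proposition}\label{p-values}
We have $\rho(s_i)=\epsilon_i(\alpha_i+\beta_i)$. The value $\rho(v_{ij})$ is
$\epsilon_i\alpha_i$ if $j$ lies in the left subtree of $i$, it is
$\epsilon_i\beta_i$ if $j$ lies in the right subtree of $i$, and it is $0$
otherwise.
\end{proposition}
\begin{proof}
The first formula holds because the collapsing maps have degree one. Let
$\lambda$ be the claimed value of $\rho(v_{ij})$, and $\lambda'$ that of
$\rho(v_{ji})$. Cut $X_\tau$ along a neck which separates the summands $i$ and
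$j$. At the fixed points on the side of $j$ the class $\xi_i$ restricts to
$\lambda$, and at those on the side of $i$ the class $\xi_j$ restricts to
$\lambda'$. So $(\xi_i-\lambda)(\xi_j-\lambda')\xi_j$ vanishes at every fixed
point. Its integral, which is $\rho(v_{ij})-\lambda$, is therefore zero.
\end{proof}

\begin{proposition}\label{p-distinct}
The $N$ homomorphisms $\rho$ are distinct.
\end{proposition}
\begin{proof}
We have $\rho(v_{ij})\neq0$ exactly when $j$ descends from $i$. So $\rho$
determines the root and the parent of every other node. Suppose
$(\alpha_i,\beta_i)$ is known, as it is for the root. Then $\rho(s_i)$ determines
$\epsilon_i$, and for each child $j$ the value $\rho(v_{ij})$ tells whether it is
the left or the right one. This determines $(\alpha_j,\beta_j)$, and we continue
down the tree.
\end{proof}

\section{Counting generators}

We now bound the dimension of $A_n/(a,b)$. The argument removes a chain of
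indices at a time, and for this it is convenient to allow extra generators.
Relations (R1) and (R2) are commutative analogues of the relations in the
cohomology of the group of loops \cite{JMM06}, whose basis of rooted forests
suggested the use of chains.

\begin{definition}
For finite sets $V$ and $C$, let $A(V,C)$ be the commutative $\Q$-algebra with
generators $s_i$, $v_{ij}$, $w_{ci}$ of degree $2$, for $i,j\in V$, $i\neq j$
and $c\in C$, subject to {\rm(R1)}, {\rm(R2)} and
\begin{align}
&\textstyle\sum_cw_{ci}w_{cj}+\sum_{k\neq i,j}v_{ki}v_{kj}
=v_{ij}(v_{ij}-s_i)+v_{ji}(v_{ji}-s_j)\tag{R3$'$}\\
&\textstyle s_i^2=\sum_{k\neq i}v_{ki}(v_{ki}-2s_k)\tag{R4$'$}\\
&w_{ci}w_{c'i}=0\quad(c,c'\in C,\text{ possibly equal})\tag{R5}\\
&v_{ij}(w_{ci}-w_{cj})=0\tag{R6}
\end{align}
\end{definition}

Thus $A_n/(a,b)=A(\{1,\ldots,n\},\emptyset)$. Put $H(0,h)=1$ and, for $n\geq1$,
\[
H(n,h)=(1+t)^n(1+ht)\prod_{j=1}^{n-1}\bigl(1+(n+h)t+jt^2\bigr).
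\]
Inequalities between series are meant coefficient by coefficient.

\begin{theorem}\label{t-bound}
If $|V|=n$ and $|C|=h$, the Hilbert series of $A(V,C)$ is at most $H(n,h)$.
\end{theorem}

The proof needs some preparation. Fix $o\in V$. A \emph{chain} of length $k$ is a
sequence $\gamma=(i_1,\ldots,i_k)$ of distinct elements of $V$ with $i_k=o$. Put
\[
\theta_r=v_{i_ri_{r+1}},\qquad m_\gamma=\theta_1\cdots\theta_{k-1}.
\]
Let $J_k$ be the ideal generated by the $m_\gamma$ with $\gamma$ of length $k$.
Then $A(V,C)=J_1\supset J_2\supset\cdots\supset J_{n+1}=0$.

\begin{proposition}\label{p-chain}
Let $\gamma$ be a chain of length $k$. Then
\begin{enumerate}
\item $m_\gamma v_{i_li_r}=0$ for $r<l$;
\item $m_\gamma v_{i_ri_l}=m_\gamma\theta_r$ for $r<l$;
\item $m_\gamma v_{ji_r}\in J_{k+1}$ for $j\notin\gamma$ and all $r$;
\item $m_\gamma w_{ci_r}=m_\gamma w_{co}$ for all $c$ and $r$.
\end{enumerate}
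\end{proposition}
\begin{proof}
Relation (R2) shows that $v_{ij}v_{jl}$ is a multiple of $v_{il}$. So the product
of the $v$'s around a directed cycle of length at least three is a multiple of
the product around a shorter cycle. By (R1) all such products vanish, which
gives (1).

For $l\geq r+2$, relation (R2) gives
\[
\theta_{l-1}(v_{i_ri_l}-v_{i_ri_{l-1}})=v_{i_{l-1}i_r}v_{i_ri_l}.
\]
Multiply by the remaining factors of $m_\gamma$. The right side then contains a
cycle and vanishes, so (2) follows by induction on $l$.

For $r=1$, the element in (3) is the monomial of the chain $(j,i_1,\ldots,i_k)$.
For $r>1$, relation (R2) gives
\[
\theta_{r-1}v_{ji_r}=\theta_{r-1}v_{ji_{r-1}}+v_{i_{r-1}j}v_{ji_r}.
\]
Hence $m_\gamma v_{ji_r}=m_\gamma v_{ji_{r-1}}+m_{\gamma'}$, where $\gamma'$ is
obtained by inserting $j$ between $i_{r-1}$ and $i_r$. This proves (3) by
induction on $r$. Finally, (4) follows from (R6).
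\end{proof}

\begin{proof}[Proof of theorem \ref{t-bound}]
We use induction on $n$, the case $n=0$ being trivial. For a chain $\gamma$ of
length $k$, let $A_\gamma$ be the quotient of $A(V,C)$ by the annihilator of the
class of $m_\gamma$ in $J_k/J_{k+1}$. Then $J_k/J_{k+1}$ is the sum of the
submodules $m_\gamma A_\gamma$. By proposition \ref{p-chain}, in $A_\gamma$ we
have
\[
v_{i_li_r}=0,\quad v_{i_ri_l}=\theta_r\quad(r<l),\qquad
v_{ji_r}=0\quad(j\notin\gamma),\qquad w_{ci_r}=w_{co}.
\]

Let $S_\gamma\subset A_\gamma$ be the subalgebra generated by the $w_{co}$, the
$s_{i_r}$ and the $\theta_r$. Relations (R5), (R4$'$) and (R3$'$) give
\[
w_{co}w_{c'o}=0,\qquad
s_{i_r}^2=\sum_{l<r}\theta_l(\theta_l-2s_{i_l}),\qquad
\theta_r^2=s_{i_r}\theta_r+\sum_{l<r}\theta_l^2 .
\]
So each of $s_{i_1},\theta_1,s_{i_2},\ldots,\theta_{k-1},s_{i_k}$ satisfies a
monic quadratic equation over its predecessors. The Hilbert series of $S_\gamma$
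is therefore at most $(1+ht)(1+t)^{2k-1}$.

Let $\bar A_\gamma$ be the quotient of $A_\gamma$ by the ideal generated by the
positive degree part of $S_\gamma$. For $i\in\gamma$, the elements $s_i$,
$w_{ci}$ and all $v_{ji}$ vanish in $\bar A_\gamma$. We claim that setting
$w_{ij}=v_{ij}$, for $i\in\gamma$ and $j\notin\gamma$, makes $\bar A_\gamma$ a
quotient of $A(V\setminus\gamma,\,C\sqcup\gamma)$. Let $i,i'\in\gamma$ be
distinct, let $j,j'\notin\gamma$ be distinct, and let $c\in C$. Then:
\begin{itemize}
\item $v_{ij}^2=0$, by (R3$'$) for the pair $i,j$;
\item $v_{ij}v_{i'j}=0$, by (R2);
\item $v_{ij}w_{cj}=v_{ij}w_{ci}=0$, by (R6);
\item $v_{jj'}(v_{ij}-v_{ij'})=0$, by (R2).
\end{itemize}
These are the new instances of (R5) and (R6). The first one, with $s_i=0$, also
removes the terms indexed by $\gamma$ from (R4$'$). The remaining relations are
inherited, so the claim holds.

By the graded Nakayama lemma, the Hilbert series of $A_\gamma$ is at most the
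product of those of $S_\gamma$ and $\bar A_\gamma$. There are $(n-1)!/(n-k)!$
chains of length $k$. By induction, the Hilbert series of $A(V,C)$ is at most
\begin{equation}\label{eq-sum}
\sum_{k=1}^n\frac{(n-1)!}{(n-k)!}\,t^{k-1}(1+ht)(1+t)^{2k-1}H(n-k,h+k).
\end{equation}
To evaluate this sum, put $m=n-k$ and
\[
\Pi_m=\prod_{j=1}^m\bigl(1+(n+h)t+jt^2\bigr),\qquad
Z_m=\frac{(n-1)!}{m!}(t+t^2)^{n-1-m}\,\Pi_m,\qquad Z_{-1}=0 .
\]
Then $H(m,h+k)=(1+t)^m\bigl(\Pi_m-m(t+t^2)\Pi_{m-1}\bigr)$, where the second
term is absent for $m=0$. So the $k$-th term of \eqref{eq-sum} is
$(1+t)^n(1+ht)(Z_m-Z_{m-1})$. The sum telescopes to
$(1+t)^n(1+ht)\Pi_{n-1}=H(n,h)$.
\end{proof}

Combining this with section 3 gives the following statement, which contains
theorem \ref{t4}.

\begin{theorem}\label{t-free}
The ring $A_n$ is a free $\Q[a,b]$-module with a basis counted by $H(n,0)$. The
homomorphisms $\rho$ define an injection $A_n\to\Q[a,b]^N$, and
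$A_n\to H^*(\M_n)$ is injective.
\end{theorem}
\begin{proof}
At $t=1$ we have $H(n,0)=2^n(n+2)(n+3)\cdots(2n)=N$. By theorem \ref{t-bound} and
Nakayama's lemma there is a graded surjection $F\to A_n$, where $F$ is a free
$\Q[a,b]$-module of rank $N$ with a basis counted by $H(n,0)$.

By proposition \ref{p-distinct} and the Chinese remainder theorem, the map
$A_n\to\Q[a,b]^N$ becomes surjective after tensoring with $\Q(a,b)$. So the
composite $F\to\Q[a,b]^N$ is a map of free modules of rank $N$ with nonzero
determinant. It is therefore injective. Hence $F\to A_n$ is an isomorphism and
$A_n\to\Q[a,b]^N$ is injective. The last assertion holds because each $\rho$
factors through $H^*(\M_n)$.
\end{proof}

\section{Applications}

We now return to bundles without a marking.

\begin{proof}[Proof of theorem \ref{t1}]
A relation in $R^*(X_n)$ holds for each of the bundles $ET\times_TX_\tau$.
Conversely, let $\Phi$ be a polynomial in the $\kappa_f$ which vanishes for every
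$\tau\in\F_n$. Replacing each $\kappa_f$ by $K_f$ gives an element of $A_n$ which
is killed by every $\rho$. It is zero by theorem \ref{t-free}. By theorem
\ref{t-rel}, $\Phi$ vanishes for every marked bundle whose fibre $X$ has rank
$n$. By proposition \ref{p-inj} it vanishes in $H^*(B\Diff(X))$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t2}]
Write $R=R^*(X_n)\subset\prod_\tau\Q[a,b]$. This ring is clearly reduced. By
\eqref{eq-loc},
\begin{equation}\label{eq-power}
\kappa_{ef}(\tau)=\sum_{\text{sides}}f(\alpha\beta,\alpha^2+\beta^2).
\end{equation}
Every $\tau$ has $n+2$ sides, one of which is $(a,b)$. By Newton's identities,
$ab$ and $a^2+b^2$ are roots of monic polynomials of degree $n+2$ over $R$. So
$\prod_\tau\Q[a,b]$ is finite over $R$. Let $\mathfrak p_\tau$ be the kernel of
the projection of $R$ to the factor $\tau$. These primes intersect in zero and
each $R/\mathfrak p_\tau$ has dimension two. Hence they are exactly the minimal
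primes of $R$.

If $\tau$ and $\tau'$ differ by an element of $GL(\Lambda)$, then
$\mathfrak p_\tau=\mathfrak p_{\tau'}$ by \eqref{eq-loc}. Conversely, suppose
that $\mathfrak p_\tau=\mathfrak p_{\tau'}$. Choose an injective homomorphism
$\iota:\Lambda\to\C$. Since $\Q[a,b]$ is integral over $R/\mathfrak p_{\tau'}$,
there is a homomorphism $\iota':\Lambda\to\C$ with
$\iota(\kappa_f(\tau))=\iota'(\kappa_f(\tau'))$ for all $f$. By
\eqref{eq-power}, the two polygons give the same set of points
$(\alpha\beta,\alpha^2+\beta^2)\in\C^2$. Hence they give the same set of pairs
$\{\pm\alpha,\pm\beta\}$ of complex numbers. These numbers generate both
$\iota(\Lambda)$ and $\iota'(\Lambda)$, so $\iota'$ is injective with the same
image as $\iota$. The automorphism $(\iota')^{-1}\iota$ of $\Lambda$ takes the
sides of $\tau$ to those of $\tau'$, and so it takes $\tau$ to $\tau'$.

Finally, $PGL(\Lambda)$ acts simply transitively on Farey triangles with ordered
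vertices. So every triangulated $(n+2)$-gon can be laid out in the tessellation
triangle by triangle, uniquely up to this group.
\end{proof}

For theorem \ref{t3} we separate the contributions of the summands from those
of the necks. Put $g_f(\alpha,\beta)=f(\alpha\beta,\alpha^2+\beta^2)/\alpha\beta$
and
\begin{align*}
\phi_f(\alpha,\beta)&=g_f(\alpha,\beta)+g_f(-\alpha,\beta-\alpha)
+g_f(-\beta,\alpha-\beta),\\
\psi_f(\alpha,\beta)&=g_f(\alpha,\beta)+g_f(-\alpha,\beta).
\end{align*}
Both are polynomials. The first is the class $\kappa_f$ of $\PP(\alpha,\beta)$,
and the second vanishes exactly when $f$ is even in $e$. Let
$\delta_f=\phi_f-\psi_f$. Each connected sum removes two fixed points, so
\begin{equation}\label{eq-delta}
\kappa_f(\tau)=\psi_f(a,b)+\sum_{(\alpha,\beta)\in\tau}\delta_f(\alpha,\beta),
\end{equation}
where the sum is over the nodes of $\tau$.

\begin{proposition}\label{p-delta}
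For $f\in Q_d$ with $d\geq2$, we have $\delta_f=0$ if and only if $f\in P_d$.
\end{proposition}
\begin{proof}
By definition, $f\in P_d$ means $\phi_f=\psi_f=0$. Suppose that $\phi_f=\psi_f$.
This polynomial is invariant under $(\alpha,\beta)\mapsto(-\alpha,\beta-\alpha)$
because $\phi_f$ is, and under $(\alpha,\beta)\mapsto(-\alpha,\beta)$ because
$\psi_f$ is. So it is invariant under $(\alpha,\beta)\mapsto(\alpha,\beta-\alpha)$,
and hence independent of $\beta$. It is also symmetric and homogeneous of degree
$2d-2>0$. Therefore it is zero.
\end{proof}

\begin{proof}[Proof of theorem \ref{t3}]
For $f\in P_d$ we have $\kappa_f=0$, by \eqref{eq-delta} and theorem \ref{t1}.
For $d\leq1$ the classes $\kappa_f$ are constants. So the map is well defined
and surjective.

Fix $D\geq2$, let $U=\bigoplus_{2\leq d\leq D}Q_d/P_d$, and put $r=\dim U$. Fix
also $m\geq1$. It suffices to show that, for all large $n$, no $\Phi\in\Sym U$ of
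degree exactly $m$ vanishes in $R^*(X_n)$. Here we regard $\Phi$ as a polynomial
function on $U^*$.

Specialize $(a,b)$ to a nonzero point of $\Q^2$. Each node $x$ of the infinite
binary tree becomes a nonzero point of $\Q^2$, and defines
$\delta(x)\in U^*$ by $f\mapsto\delta_f(x)$. The descendants of a node form an
orbit of the monoid generated by two opposite elementary matrices. That monoid
is Zariski dense in $SL_2$, so the descendants are Zariski dense in the plane.
The polynomials $\delta_f$ have no constant term. By proposition \ref{p-delta},
the values of $\delta$ on the descendants of a node therefore lie in no affine
hyperplane of $U^*$.

Take $m(r+1)+1$ nodes, none of which descends from another. Choose one descendant
of each of the first $m(r+1)$, one after another, so that the chosen nodes form
$m$ sets $Y_1,\ldots,Y_m$ with each $\delta(Y_l)$ an affine basis of $U^*$. For
all large $n$ there is a $\tau_0\in\F_{n-m}$ which contains the parents of all
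chosen nodes but none of the chosen nodes: the descendants of the last node
supply as many extra nodes as are needed.

For any $x_l\in Y_l$, the set $\tau_0\cup\{x_1,\ldots,x_m\}$ belongs to $\F_n$.
If $\Phi$ vanishes in $R^*(X_n)$, then \eqref{eq-delta} gives
\[
\Phi\bigl(u_0+\delta(x_1)+\cdots+\delta(x_m)\bigr)=0,
\]
with $u_0\in U^*$ independent of the $x_l$. Take a difference in each of the $m$
variables. We find that the polarization of the leading form of $\Phi$ vanishes
on all tuples $(\delta(x_l)-\delta(x_l'))_l$ with $x_l,x_l'\in Y_l$. For each $l$
these differences span $U^*$, so the leading form is zero. This is a
contradiction.

The dimension of $P_d$ is given by proposition \ref{p-modular}.
\end{proof}

We end with a version of theorem \ref{t4} without a section. Let $B_0$ be the
classifying space of the group of diffeomorphisms of $X_n$ which act trivially
on homology, and let $E_0\to B_0$ be the universal bundle. Every isometry of
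$H^2(X_n;\Z)$ comes from a diffeomorphism, so $B_0$ is the covering of
$B\Diff(X_n)$ by orthonormal bases. The transfer shows that $H^*(B_0)$ injects
into $H^*(E_0)$, so the basis extends to classes $x_i\in H^2(E_0)$. They are
unique if we require $\la x_i^3\ra=0$. The classes $u_{ij}=\la x_ix_j^2\ra$,
$i\neq j$, were introduced in \cite{Bar23}.

\begin{theorem}
For $n\geq2$, the subring $D_n\subset H^*(B_0)$ generated by the $u_{ij}$ is
reduced and has Hilbert series
\[
\frac{(1+t)^{n-2}}{(1-t)^2}\prod_{j=2}^{n-1}(1+nt+jt^2).
\]
\end{theorem}
\begin{proof}
Let $y_i$ be the pull-back of $x_i$ under $\M_n\to E_0$. In the marked bundle
over $\M_n$ we have $\xi_i=x_i-y_i$, so $s_i=-3y_i$ and $v_{ij}=u_{ij}-y_i$. Hence
$A_n$ contains $D_n$, which is therefore reduced, and $A_n$ is generated over
$D_n$ by $a$, $b$ and the $y_i$.

Let $L$ be the $D_n$-span of $1,y_1,\ldots,y_n$, and let $L'=L+D_ny_1^2$.
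Relation (R1) shows that $y_iy_j\in L$ for $i\neq j$. Relation (R4) gives
\[
4y_i^2+5\sum_ky_k^2\equiv(a+b)^2\pmod L .
\]
So the $y_i^2$ are all congruent modulo $L$. Thus $L'$ contains $(a+b)^2$ and all
quadratic polynomials in the $y_i$ over $D_n$. By (R3) it contains $ab$ as well.
For $j\neq k$ we have $y_ky_1^2\in y_ky_j^2+y_kL\subset y_jL+y_kL\subset L'$.
Hence $L'$ is a subring which contains $(a+b)^2$ and $(a-b)^2$.

It follows that $A_n$ is spanned over $D_n$ by the products of
$1,y_1,\ldots,y_n,y_1^2$ with $1$, $a+b$, $a-b$, $a^2-b^2$. By Leray--Hirsch
these products are linearly independent over $H^*(B_0)$. So the Hilbert series
of $D_n$ is that of $A_n$ divided by $(1+nt+t^2)(1+t)^2$.
\end{proof}

\appendix

\section{Period polynomials}

Here we identify the spaces $P_d$. We use the Eichler--Shimura isomorphism in
the following form (see \cite[\S1.1]{KZ84}). Consider the symmetric polynomials
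$g(\alpha,\beta)$, homogeneous of degree $2d-2$ and odd in each variable, such
that
\begin{equation}\label{eq-three}
g(\alpha,\beta)+g(\alpha-\beta,\alpha)+g(-\beta,\alpha-\beta)=0 .
\end{equation}
Over $\C$, the odd period map is an isomorphism from the space of cusp forms of
weight $2d$ for $SL_2(\Z)$ onto the space of these polynomials.

\begin{proposition}\label{p-modular}
For $d\geq2$, the space $P_d$ is the direct sum of the line spanned by the
Hirzebruch polynomial $L_d$ and the subspace of those $f$ for which $g_f$ is an
odd period polynomial of weight $2d$. Its dimension is that of the space of
modular forms of weight $2d$.
\end{proposition}
\begin{proof}
The map $f\mapsto g_f$ identifies the forms in $Q_d$ which are even in $e$ and
divisible by $e^2$ with the symmetric polynomials of degree $2d-2$ which are odd
in each variable. Under this map the equation $\phi_f=0$ becomes
\eqref{eq-three}. The corresponding subspace of $P_d$ has codimension at most
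one, since it is defined by the vanishing of the coefficient of $p_1^d$.

The polynomial $L_d$ is the part of degree $2d$ of
$\alpha\beta\coth\alpha\coth\beta$. It is even in $e$, and the identity
\[
\coth\alpha\coth\beta+\coth\alpha\coth(\alpha-\beta)
+\coth\beta\coth(\beta-\alpha)=1
\]
shows that it lies in $P_d$ for $d\geq2$. Its coefficient of $p_1^d$ is the
coefficient of $\alpha^{2d}$ in $\alpha\coth\alpha$, which is not zero. So
$\dim P_d$ exceeds the dimension of the space of cusp forms by one.
\end{proof}

For example, the odd period polynomial of the cusp form of weight $12$ is a
multiple of
$\alpha\beta(\alpha^2-\beta^2)^2(4\alpha^2-\beta^2)(\alpha^2-4\beta^2)$. It
corresponds to the relation
$4\kappa_{p_1^4e^2}-41\kappa_{p_1^2e^4}+100\kappa_{e^6}=0$.

\end{document}
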